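# Level crossings on and off the integrability hypersurface of a two-spin model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a two-spin model with six parameters, the four-dimensional level crossing manifolds have been reported to lie entirely in the five-dimensional integrability hypersurface. We prove that this is true only for invariant Hilbert subspaces of dimensionality $K\le3$. Every larger subspace has a four-dimensional sheet of conical crossings off the hypersurface, and we give one such crossing in closed form. For large $K$ these crossings can far outnumber the integrable ones. On a quadric surface in general position, at most $6K(K-1)$ crossings satisfy the integrability condition. We construct quadrics on which the number of crossings that violate it is of order $K^3$, the largest order possible.

## I. INTRODUCTION

Two eigenvalues of a real symmetric matrix can, in general, be made to coincide only by adjusting two parameters [1,2]. In quantized integrable systems one parameter is typically enough. Can the integrability status of a system therefore be read off from the places where its levels cross?

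Stepanov and Müller examined this question for two spins of equal quantum number $\sigma$ with Hamiltonian ($\hbar=1$)

$$H=\sum_{\alpha=x,y,z}\Big\{-J_\alpha S_1^\alpha S_2^\alpha+\tfrac12A_\alpha\big[(S_1^\alpha)^2+(S_2^\alpha)^2\big]\Big\}.\tag{1}$$

The classical model has a second quadratic invariant [3] on the hypersurface $F=0$, where

$$F=(A_x-A_y)(A_y-A_z)(A_z-A_x)+\sum_{\alpha\beta\gamma={\rm cycl}(xyz)}J_\alpha^2(A_\beta-A_\gamma).\tag{2}$$

Discrete symmetries split $H$ into blocks with $K=1,3,6,10,\dots$ levels. Reference [4] concluded that all four-dimensional (4D) crossing sheets of every block are embedded in $F=0$. The only degeneracy found elsewhere had lower dimensionality. The conclusion was proved for $K=3$ and inferred numerically for $K=6,10$. It underlies the loop analysis of Ref. [5], according to which every eigenstate returns to itself along any closed path that avoids the hypersurface. A similar scenario was later described for a spin-boson model [6].

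Other studies give grounds for caution. General matrix families can have crossings without commuting partners [7]. A single biaxial spin in a magnetic field, which has one degree of freedom, has $(K^3-K)/6$ crossings in a plane of field values [8], all of them conical [9]. Upper bounds are also known for the number of conical points into which a multiple degeneracy can split [10]. To our knowledge, the embedment question for (1) has not been decided for any $K>3$.

Here we decide it for all blocks and determine how strongly embedment fails. By a *crossing* we mean a parameter point together with a degenerate eigenvalue of one block. A twofold crossing is *conical* if parameter variations produce, in first order, both traceless symmetric $2\times2$ perturbations of the degenerate pair. By the implicit function theorem, it then lies on a smooth 4D sheet of crossings. It is *transversal* on a 2D surface if variations along that surface suffice. Transversal crossings survive small displacements of the surface. We prove the following.

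**(i)** Every block with $K\ge6$ has a 4D sheet of conical crossings on which $F\neq0$.

**(ii)** There are absolute constants $\gamma>0$ and $K_0$ with this property: for every block with $K\ge K_0$, some 2D quadric surface in parameter space carries at least $\gamma K^3$ transversal crossings with $F\ne0$.

**(iii)** A 2D algebraic surface of degree $\nu$ carries at most $\nu(K^3-K)/6$ transversal crossings. Almost every translate of it carries at most $3\nu K(K-1)$ crossings with $F=0$.

The threshold in (i) is sharp because of the $K=3$ result of Ref. [4]. Statement (iii) follows from standard degree counts. It shows that the exponent in (ii) is optimal, and that on almost every nearby translate of the quadric only a fraction $O(1/K)$ of the crossings is integrable.

## II. METHOD

We first recall the known solution of the integrable case, which is the quantum Manakov top [11–13]. The two-spin Hilbert space can be identified with the harmonic polynomials of degree $2\sigma$ in $x_1,\dots,x_4$. The rotation generators are $L_{12}=S_1^z+S_2^z$, $L_{34}=S_1^z-S_2^z$, and their cyclic analogues. Then

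$$H=\sum_{i<j}h_{ij}L_{ij}^2,\qquad A_z=2(h_{12}+h_{34}),\qquad A_z^2-J_z^2=16h_{12}h_{34},\tag{3}$$

and similarly for $x,y$. The polynomial $F$ is the determinant with rows $(1,A_\alpha,A_\alpha^2-J_\alpha^2)$.

A block is specified by the parities $\mu_i\in\{0,1\}$ in the $x_i$. With $2\sigma=2N+\sum\mu_i$, it has $K=(N+1)(N+2)/2$ levels. Renumbering the $x_i$ permutes the $h_{ij}$ and changes $F$ at most by a sign. We may therefore assume $\mu_1=\mu_2$.

For $e_1<e_2<e_3<e_4$, the operators

$$T(s)=\tfrac14\sum_{i<j}(e_{i'}-s)(e_{j'}-s)L_{ij}^2,\qquad\{i,j,i',j'\}=\{1,2,3,4\},\tag{4}$$

commute for all $s$. They satisfy $F=0$, because the three products $h_{ij}h_{i'j'}$ are equal. Their $A_\alpha$ are distinct, so the determinant form of $F$ also gives $dF\neq0$ there.

On the unit sphere, let $s_j\in[e_j,e_{j+1}]$ be the roots of $\sum_ix_i^2\prod_{m\ne i}(s-e_m)$. Put $R=\prod_i(s-e_i)$ and $du=ds/\sqrt{|R|}$. The volume element is proportional to $\prod_{i<j}(s_j-s_i)\,du_1du_2du_3$. The joint eigenfunctions of (4) are

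$$\Psi=\prod_ix_i^{\mu_i}\;P(s_1)P(s_2)P(s_3),\tag{5}$$

where $P$ is monic of degree $N$ and $Y=P\prod_i|s-e_i|^{\mu_i/2}$ solves

$$RY''+\tfrac12R'Y'=v(s)Y,\qquad v(s)=Cs^2+v_1s+v_0,\qquad C=\sigma(\sigma+1).\tag{6}$$

The eigenvalue of $T(s)$ is $v(s)$ [13]. By the Heine–Stieltjes theorem [14], there is exactly one $P$ with $k,n,l$ zeros in the three intervals for each $k+n+l=N$, and there are no other solutions of degree $N$. We label the levels by

$$M=2k+\mu_1+\mu_2,\qquad D=2l+\mu_3+\mu_4.$$

Now choose

$$(e_1,e_2,e_3,e_4)=\Big(\frac{-\epsilon}{1-\epsilon},\frac{\epsilon}{1+\epsilon},\frac1{1+\chi},\frac1{1-\chi}\Big),\qquad0<\epsilon,\chi<1.$$

With $g=(1-\epsilon^2)(1-\chi^2)$, we represent each level by a point $(\xi,\zeta)$ in the plane of invariants:

$$v(s)=(C/g)\,[\xi(1-s)+\zeta s]-Cs(1-s).\tag{7}$$

Substitute $s=t/(1+t)$, $t=\epsilon\cos\theta$ on the first interval, and $s=1/(1+t)$, $t=\chi\cos\theta$ on the third. On $0\le\theta\le\pi$, Eq. (6) becomes, respectively,

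$$-(r\partial_\theta)^2Y=C\,W(\epsilon\cos\theta;\xi,\zeta)\,Y,\tag{8a}$$

$$-(r\partial_\theta)^2Y=C\,W(\chi\cos\theta;\zeta,\xi)\,Y,\tag{8b}$$

where

$$W(t;\xi,\zeta)=\frac{\xi+\zeta t}{1+t}-\frac{gt}{(1+t)^2},\qquad r=\sqrt{1-\epsilon^2\chi^2\cos^2\theta}.$$

The boundary condition at the end belonging to $e_i$ is Neumann for $\mu_i=0$ and Dirichlet for $\mu_i=1$.

This two-parameter Sturm–Liouville problem is right definite, since $s<\frac12$ in (8a) and $s>\frac12$ in (8b). By Klein's oscillation theorem [15], each pair of zero counts $(k,l)$ determines exactly one point $(\xi,\zeta)$. Distinct levels thus have distinct points. Definiteness also makes the Jacobian of the two eigenvalue conditions nonzero, so each point is analytic on $|\epsilon|,|\chi|<1$. Because $\mu_1=\mu_2$, it is even in $\epsilon$, hence analytic in $\tau=\epsilon^2$. At $\epsilon=\chi=0$,

$$(\xi,\zeta)=(M^2,D^2)/4C.\tag{9}$$

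According to (7), three levels of $T(s)$ can be degenerate only if their points are collinear. To prove (ii), we find of order $K^3$ such triple crossings on a quadric inside $F=0$. We then show that almost all of them leave a conical crossing behind when the quadric is moved off the hypersurface.

## III. RESULTS

### A. An exact crossing off the hyperboloid

We begin with the block $H^4_{A1A}$ ($\sigma=4$, $K=6$) in the reduced parameter space of Refs. [4,5], where $J_x=1$, $A_x=-A_y=A$, $A_z=0$. On the line $J_y=J_z=0$ we have $F=A(2A^2-1)$. Quantizing along the $x$ axis gives

$$H=-m_1m_2+\tfrac A4\big[3(m_1^2+m_2^2)-40\big]+\tfrac A8\sum_{i=1,2}\big[(S_i^+)^2+(S_i^-)^2\big].$$

The basis vectors are

$$(m_1,m_2)=\tfrac12\big(|m_1,m_2\rangle+|{-m_1},-m_2\rangle-|m_2,m_1\rangle-|{-m_2},-m_1\rangle\big).$$

The odd states $(3,1),(3,-1)$ decouple from the even states $(4,0),(2,0),(4,2),(4,-2)$. The two matrices are

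$$\begin{pmatrix}-\frac52A-3&\frac52A\\ \frac52A&-\frac52A+3\end{pmatrix},\qquad
\begin{pmatrix}2A&\frac{\sqrt7}2A&\frac{3\sqrt{10}}4A&\frac{3\sqrt{10}}4A\\ \frac{\sqrt7}2A&-7A&0&0\\ \frac{3\sqrt{10}}4A&0&5A-8&0\\ \frac{3\sqrt{10}}4A&0&0&5A+8\end{pmatrix}.$$

An odd level $E=yA$ obeys $y^2+5y=9/A^2$. With this relation, the characteristic polynomial of the even matrix factors:

$$\begin{aligned}&\big[(E-2A)(E+7A)-\tfrac74A^2\big]\big[(E-5A)^2-64\big]-\tfrac{45}4A^2(E-5A)(E+7A)\\&\qquad=-\tfrac59A^4\,y\,(y^2+5y-18)(11y+82).\end{aligned}$$

The quadratic factor gives the integrable points $A^2=\frac12$. The last factor gives a crossing with $F\ne0$:

$$A=\frac{11}{\sqrt{246}},\qquad E=-\frac{82}{\sqrt{246}}.\tag{10}$$

The root is simple, so the degeneracy is twofold and the two levels have different slopes in $A$. Normalize the eigenvectors to have positive $(3,1)$ and $(4,0)$ components. Their $(3,-1)$, $(2,0)$, and $(4,2)$ components then have the signs of $E+\frac52A+3$, $E+7A$, and $E-5A+8$, which are all negative.

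The operator $S_1^+S_2^++{\rm h.c.}$ is a combination of the $J_y$ and $J_z$ terms. Its only nonzero elements are positive and join $(3,1)$ to $(4,2)$ and $(2,0)$, and $(3,-1)$ to $(4,0)$. Its element between the two eigenvectors is therefore negative. Hence (10) is conical and lies on a crossing line in the reduced parameter space.

### B. Crossing sheets in all blocks with $K\ge6$

Consider the following subfamily of (1):

$$H=\beta L_{12}^2+L_{34}^2+\big\{\lambda_1S_1^+S_2^++\lambda_2\big[(S_1^+)^2+(S_2^+)^2\big]+{\rm h.c.}\big\}.$$

Here $F=32\lambda_2(4\lambda_2^2-\lambda_1^2-4\beta)$. At $\lambda_1=\lambda_2=0$ the energies are $\beta M^2+D^2$, with $M=|m_1+m_2|$ and $D=|m_1-m_2|$.

Let $M_0,D_0$ be the smallest values of $M,D$ in the block. For $N\ge2$, the block contains $(M_0,D_0+2)$ and $(M_0+4,D_0)$. They are degenerate at $\beta_0=(D_0+1)/(2M_0+4)$. No third level joins them, because the energy increases with both $M$ and $D$.

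Nearby, the pair is described by an analytic symmetric $2\times2$ matrix. Equating its diagonal elements fixes $\beta$ as an analytic function of $\lambda_1,\lambda_2$. Let $G(\lambda_1,\lambda_2)$ be the resulting off-diagonal element. Changing $M$ by four takes at least two steps, and two $\lambda_1$ steps cannot change $D$. Thus

$$G=\lambda_2(G_1\lambda_1+G_2\lambda_2)+O(|\lambda|^3).$$

The coefficient $G_1$ comes from applying $S_1^+S_2^+$ and $(S_2^+)^2$ in either order. For $D_0=0$, the routes with the spins exchanged double the amplitude. The two operators commute, so both orders have the same nonzero numerator. Their inverse energy denominators add up to

$$-\frac1{4\beta_0(M_0+1)}+\frac1{4\beta_0(M_0+3)}\neq0.$$

Hence $G_1\ne0$. By the Morse lemma, $G=0$ consists of two smooth curves through the origin, with $dG\ne0$ away from it. One curve is tangent to $G_1\lambda_1+G_2\lambda_2=0$. At its points near the origin, other than the origin itself, $\lambda_2\ne0$ and so $F\neq0$. These are conical crossings, which proves (i).

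### C. Triple crossings due to integrability

For three levels $a,b,c$, let $\Delta(\epsilon,\chi)$ be the determinant with rows $(1,\xi_j,\zeta_j)$. We show that, for of order $\sigma^6$ triples, there is a curve $\Delta=0$ on which no fourth level is collinear with them.

Appendix A gives the level velocities at $\epsilon=0$, for small $\chi$, $0\le\xi\le1$, and $\frac15\le\zeta\le5$:

$$\partial_\chi\xi=0,\qquad\partial_\chi\zeta=\chi\Big[\frac{(1-\xi)^2}{4\zeta}+{\rm aff}+O(\chi)\Big]+O(1/C),\tag{11a}$$

$$\partial_\tau\xi=\frac{C(\zeta-\xi-g)^2}{2(M^2-1)}+{\rm aff}+O(\chi),\tag{11b}$$

$$\partial_\tau\zeta=\big[O(\chi)+O(1/C)\big]\,\partial_\tau\xi+O(\chi)+O(1/C).\tag{11c}$$

Here "aff" denotes fixed affine functions of $\xi,\zeta$. Each $O(\chi)$ is a smooth function of $\xi,\zeta,\chi$ that is independent of $\sigma$ and vanishes at $\chi=0$. For $M=2$, the factor $1/[2(M^2-1)]$ is replaced by $\frac5{12}$ or $-\frac1{12}$, and the other terms of (11b) remain bounded.

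Take three reference points with $\xi^0_j=0.03,\,0.04,\,0.05$ on the line $\zeta=\frac14+4\xi$. They lie inside the region $\sqrt\xi+\sqrt\zeta<1$ filled by the points (9). Along this line,

$$\frac{(1-\xi)^2}{4\zeta}=\frac{(17/16)^2}{1+16\xi}+{\rm aff},\tag{12}$$

which is strictly convex. For triples in small neighborhoods of the reference points and $0\le\chi\le\chi_0$, with $\chi_0$ small, (11a) therefore gives

$$|\partial_\chi\Delta-\Delta_2\chi|\le\tfrac1{10}\Delta_2\chi+O(1/C)$$

with a constant $\Delta_2>0$. Select the triples that start well inside these neighborhoods and satisfy

$$-\tfrac13\Delta_2\chi_0^2<\Delta(0,0)<-\tfrac14\Delta_2\chi_0^2.$$

These conditions define a nonempty open set independent of $\sigma$. The numbers $(\sqrt\xi,\sqrt\zeta)$ in (9) form a square lattice of spacing $C^{-1/2}$, so the number of selected triples is of order $\sigma^6$.

For large $\sigma$, each selected triple has $\Delta(0,\chi_0/2)<0<\Delta(0,\chi_0)$, with a simple zero $\chi_*$ in between. An analytic curve $\chi(\tau)$ on which $\Delta=0$ starts at that zero.

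It remains to exclude a fourth level. At $(0,\chi_*)$ the three points lie on a line $\zeta=\zeta_0+m\xi$ with $(\zeta_0,m)$ close to $(\frac14,4)$. For every level $j$ on this line, set

$$u_j=\chi_*^{-1}\partial_\chi(\zeta_j-m\xi_j),\qquad w_j=\partial_\tau(\zeta_j-m\xi_j),$$

with $m$ held fixed. By (12), there is a unique combination

$$\phi_j=w_j-\kappa_2u_j-\kappa_1\xi_j-\kappa_0$$

that vanishes at $a,b,c$, and its coefficients are uniformly bounded. Suppose a fourth level $d$ lies on the line. Along $\chi(\tau)$, the collinearity determinant of $a,b,d$ has derivative $(\xi_b-\xi_a)\phi_d$ at $\tau=0$. It thus suffices to show that $\phi_d\ne0$.

First let $\xi_d<\vartheta$, where $\vartheta$ is a small absolute constant. Then $|\zeta_d-\xi_d-g|>\frac12$. For large $\sigma$, Eqs. (11b) and (11c) give $|w_d|\ge{\rm const}/\vartheta-O(1)$. The other terms of $\phi_d$ are bounded, so $\phi_d\ne0$ if $\vartheta$ is small enough.

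Next let $\xi_d\ge\vartheta$. In this range (11) gives $\phi_j=\tilde\phi(\xi_j)+O(1/C)$ with a smooth function $\tilde\phi$. As the neighborhoods and $\chi_0$ shrink and $\sigma$ then grows, the smooth part of $u$ tends to (12), and that of $w$ tends to $-9/(32\xi)$, up to affine terms. Hence $\tilde\phi$ can be made arbitrarily close, with its first derivative, to

$$\phi_0(\xi)={\rm const}\times\frac{\prod_j(\xi-\xi_j^0)}{\xi(1+16\xi)}$$

on $[\vartheta,1]$. The constant is nonzero because $w$ has a pole at $\xi=0$.

The three zeros of $\phi_0$ are simple, and $\tilde\phi=O(1/C)$ at $\xi_a,\xi_b,\xi_c$. So $\phi_d=0$ would put $\xi_d$ within $O(\sigma^{-2})$ of one of these three values. But distinct levels on the line have distinct $M$, and the values $\xi=M^2/4C$ are spaced by order $\sigma^{-1}$ there. This is a contradiction for large $\sigma$.

For all sufficiently small $\tau>0$, exactly three levels are therefore collinear on each selected curve.

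### D. Coupling between the crossing levels

Any two levels of a selected triple have labels $(M,D)$ and $(M+2p,D+2q)$ with

$$D>M>0,\qquad q\ge p\ge1.\tag{13}$$

Indeed, between the reference points $\sqrt\zeta$ exceeds $\sqrt\xi$ and increases faster along the line. Appendix B proves that, under (13), some operator $V$ of the form (1) has a matrix element between the two levels that does not vanish identically in $\epsilon,\chi$. By linearity, one generic $V$ serves all pairs.

Consider a path in the $(\epsilon,\chi)$ plane on which

$$\delta=\frac{e_2-e_1}{e_3-e_2}=\frac{2\epsilon(1+\chi)}{(1-\epsilon)(1-\epsilon\chi)}$$

is constant. For small $\delta>0$, it cuts all selected curves transversally, at points with exactly three collinear levels. By analyticity, we can choose $\delta$ so that none of the above matrix elements vanishes identically on the path.

An affine change of $s$ brings the $e_i$ to $(-\delta,0,1,z)$, where $z$ is a regular parameter on the path. The coefficients of $T(s)-Cs^2$ are $\frac14[e_{i'}e_{j'}-s(e_{i'}+e_{j'})]$. They are affine in $z$ and in $s$ separately. These operators therefore sweep out a quadric $Q$ inside $F=0$.

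By (7), each selected triple gives an exactly threefold crossing on $Q$. There $E_a-E_c$ has a nonzero $s$ derivative. Along $E_a=E_c$, the difference $E_b-E_c$ is a nonzero multiple of $\Delta$, which has a simple zero in $z$. The two energy differences are thus local coordinates on $Q$.

How many of these crossings can have a vanishing off-diagonal element of $V$? Solving (6) downward from the highest power of $s$ expresses the coefficients of $P$ as polynomials of degree $O(N)$ in $z,v_0,v_1$; see (B1). Two equations of degree $O(N)$ remain. By (5), $\Psi$ is a monomial times the resultant of $P$ and a cubic with coefficients affine in $z$. An unnormalized matrix element of $V$ is therefore also a polynomial of degree $O(N)$.

A vanishing element for a pair of levels thus solves five equations of degree $O(N)$ in the five unknowns $z,v_0,v_1,v_0',v_1'$. For real $z>1$, the first four equations have only the solutions that belong to pairs of levels. Their nearby complex solutions are the analytic continuations of these. Each zero that concerns us is consequently an isolated solution, and Bézout's theorem [16] bounds the total number, over all pairs, by $O(N^5)$.

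Each zero affects at most one selected triple, since no fourth level is collinear. We discard the affected triples. Of order $\sigma^6$ remain, which is at least $\gamma K^3$ for large $K$.

### E. Conical crossings caused by leaving the hypersurface

Since $dF\ne0$ at the remaining triple crossings, a slight change of $V$ ensures $dF(V)\ne0$ at all of them. We now translate $Q$ by $\eta V$.

Near one triple crossing, set $(E_a-E_c,E_b-E_c)=\eta(y_1,y_2)$. Subtract $E_c$ from the effective $3\times3$ Hamiltonian and divide by $\eta$. The result is smooth in $y_1,y_2,\eta$, and at $\eta=0$ it equals ${\rm diag}(y_1,y_2,0)+(V_{ij})$. Choose $y_1,y_2$ and a further energy shift so that the diagonal elements become

$$\frac{V_{ab}V_{ac}}{V_{bc}},\qquad\frac{V_{ab}V_{bc}}{V_{ac}},\qquad\frac{V_{ac}V_{bc}}{V_{ab}}.$$

The matrix is then $\pm\omega\omega^T$, where the vector $\omega$ has no zero component. It has a twofold eigenvalue with eigenspace $\omega^\perp$.

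This crossing is transversal. A diagonal matrix whose compression to $\omega^\perp$ vanishes has the form $\omega f^T+f\omega^T$. Its off-diagonal elements give $f_i/\omega_i=-f_j/\omega_j$ for all three pairs $i\ne j$, so $f=0$. The diagonal matrices therefore compress onto all symmetric $2\times2$ matrices.

By the implicit function theorem, the crossing persists for small $\eta\ne0$. At its location $F=\eta\,dF(V)+O(\eta^2)\neq0$. Different triples yield different crossings, and one small $\eta$ serves all of them. This proves (ii) with the quadric $Q+\eta V$.

### F. Upper bounds

The complex symmetric $K\times K$ matrices of corank at least two form a variety of codimension three and degree $(K^3-K)/6$ [17]. Let $H$ range over a surface of degree $\nu$, and let $E$ be free. A transversal crossing is an isolated solution of the condition that $H-E$ lie in this variety. Bézout's inequality [16] gives the first bound in (iii).

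The polynomial $F$ is irreducible, because its part quadratic in the $J_\alpha$ has rank three and coprime coefficients. By (7), $T(s)$ has a simple spectrum for generic $s$. The complex points of $F=0$ with a repeated eigenvalue therefore form a set of dimension at most four. Almost every translate of the surface meets this set in finitely many points. The crossings there solve

$$F=\det(H-E)=\partial_E\det(H-E)=0,$$

so there are at most $3\nu K(K-1)$ of them. This completes the proof of (iii).

## IV. INTERPRETATION

The energy sorting quantum number is not preserved along all paths that avoid the integrability hypersurface. Take a small smooth loop in $F\neq0$ that cuts one of the new sheets once, at a nonzero angle. The two continuously tracked eigenvectors exchange their positions in the level sequence there and cannot exchange them again. Open traces in the sense of Ref. [5] thus occur entirely off the hypersurface in every block with $K\ge6$. This does not contradict the observations made along the particular paths studied there. The crossing (10) lies within one percent of the integrable value $A=1/\sqrt2$, which may explain why it was not reported.

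The number of parameters needed to produce a degeneracy remains a signature of integrability. On the hypersurface, the twofold and threefold crossings considered here require one and two conditions, whereas generic real symmetric matrices require two and five. It is precisely the abundance of integrable triple crossings that generates the crossings off the hypersurface.

Our results have two limitations. The displacement $\eta$ depends on $K$, and we have not estimated it or the constants $\gamma$ and $K_0$. Statement (ii) therefore does not count crossings at a fixed distance from the hypersurface. Also, as in Refs. [4,5], the criterion throughout is the condition $F=0$. We have not proved that the classical motion is chaotic at the new crossings.

## APPENDIX A: LEVEL VELOCITIES

At $\epsilon=0$, Eq. (8a) gives $\xi=M^2/4C$ for all $\chi$. We expand

$$W(t;\xi,\zeta)=\xi+(\zeta-\xi-g)t+(\xi-\zeta+2g)t^2+\cdots.$$

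The unperturbed solution is $\cos(M\theta/2)$ or $\sin(M\theta/2)$, with $M$ even. For $M\neq2$, second-order perturbation theory in $\epsilon$ yields

$$\partial_\tau\xi=\frac{C(\zeta-\xi-g)^2}{2(M^2-1)}-\frac{\xi-\zeta+2g}2-\frac{\chi^2\xi}2.$$

The last term comes from $r$. For $M=2$, the factor $1/[2(M^2-1)]$ becomes $\frac12-\frac1{12}$ for the cosine and $-\frac1{12}$ for the sine, and the other terms stay bounded. This is (11b).

In (8b), put $U(\theta)=W(\chi\cos\theta;\zeta,\xi)$, which is bounded away from zero in the range considered. Let $\langle\cdot\rangle$ denote the average with weight $Y^2d\theta$ at $\epsilon=0$. First-order perturbation theory, with $Y'^2=\frac12(Y^2)''+CUY^2$, gives

$$\big\langle\dot U-2U\dot r-\dot r''/2C\big\rangle=0.\tag{A1}$$

The dot is the total derivative with respect to $\chi$ or $\tau$. In these two cases $\dot r=0$ and $\dot r=-\frac12\chi^2\cos^2\theta$, respectively.

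The averages can be replaced by classical ones. The function $\Pi=Y^2$ extends to an even $2\pi$-periodic solution of $\Pi'''+4CU\Pi'+2CU'\Pi=0$. Hence

$$\langle2Uf'+U'f\rangle=-\langle f'''\rangle/2C$$

for every smooth periodic $f$, with averages taken over a full period. Given a smooth even periodic $h$, define

$$\bar h=\oint hU^{-1/2}d\theta\Big/\oint U^{-1/2}d\theta.$$

The equation $2\sqrt U(\sqrt Uf)'=h-\bar h$ has a periodic solution with derivatives bounded independently of $C$. Therefore $\langle h\rangle=\bar h+O(1/C)$, uniformly.

At $\chi=0$ we have $U=\zeta$ and $r=1$ for all $\xi$ and $\tau$. The $\tau$ derivative in (A1) thus gives (11c). For the $\chi$ derivative we use the partial derivative and the weight

$$\partial_\chi U=(\xi-\zeta-1)\cos\theta+2\chi(\zeta-\xi+2)\cos^2\theta+O(\chi^2),$$

$$U^{-1/2}=\zeta^{-1/2}\Big[1-\frac{\chi(\xi-\zeta-1)\cos\theta}{2\zeta}+O(\chi^2)\Big].$$

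They give

$$\partial_\chi\zeta=\chi\Big[\frac{(1+\zeta-\xi)^2}{4\zeta}-(\zeta-\xi+2)+O(\chi)\Big]+O(1/C),$$

which is (11a).

## APPENDIX B: NONVANISHING MATRIX ELEMENTS

Let the levels $a=(M,D)$ and $c=(M',D')=(M+2p,D+2q)$ satisfy (13). Assume that $\langle a|V|c\rangle=0$ for all $V$ of the form (1) and all $\epsilon,\chi$. We first deduce that a certain one-dimensional integral vanishes, and then show that it does not.

The traceless symmetric tensors formed from $x_ix_j$ and from $\sum_m\{L_{im},L_{jm}\}$ both have rank one with respect to each spin. The second is a nonzero tensor built from the products $S_1^\alpha S_2^\beta$. By the Wigner–Eckart theorem, the compression of $x_i^2$ to the two-spin space is a combination of $1$ and $\sum_mL_{im}^2$. Our assumption thus implies $\langle a|x_i^2|c\rangle=0$.

The elementary symmetric functions of $s_1,s_2,s_3$ are linear in the $x_i^2$, so their matrix elements vanish too. Up to a common factor, these elements and $\langle a|c\rangle$ are the $3\times3$ minors of

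$$I_{jm}=\int_{e_j}^{e_{j+1}}Y_aY_c\,s^m\,du,\qquad j=1,2,3,\quad m=0,\dots,3.$$

Hence ${\rm rank}\,I\le2$.

We now exhibit two vectors in the row space of $I$. Write (6) for level $c$ as $\mathcal L_cP_c=0$. With $\Gamma=2+\sum\mu_i$,

$$\mathcal L_cs^m=(m-N)(m+N+\Gamma-1)s^{m+2}+(d_m-v_1^c)s^{m+1}+\cdots,\tag{B1}$$

where $d_m$ does not depend on the level. On each interval, $\mathcal L_c$ is symmetric with respect to $\rho=\prod_i|s-e_i|^{\mu_i-1/2}$. Choose $b_1,b_2,b_3$, not all zero, such that the functional

$$\ell(f)=\sum_jb_j\int_{e_j}^{e_{j+1}}\rho P_cf\,ds$$

vanishes on $1$ and $s$. It also vanishes on every $\mathcal L_cs^m$. By (B1), $\ell(s^m)=0$ for $m\le N+1$. If $\ell(s^{N+2})$ were zero, all moments would vanish, which is impossible. We normalize $\ell(s^{N+2})=1$.

Equation (B1) then gives $\ell(s^{N+3})=(v_1^c-d_{N+1})/(2N+\Gamma)$. Applied to level $a$, it shows that the coefficient of $s^{N-1}$ in $P_a$ is $(d_N-v_1^a)/(2N+\Gamma-2)$. The vector $\ell(P_as^m)=\sum_jb_jI_{jm}$ is therefore

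$$\Big(0,\;0,\;1,\;\frac{v_1^c-d_{N+1}}{2N+\Gamma}+\frac{d_N-v_1^a}{2N+\Gamma-2}\Big).$$

Exchanging $a$ and $c$ gives a second vector, which is independent of the first if $v_1^a\ne v_1^c$. This holds for small $\epsilon,\chi$, because $v_1\to(D^2-M^2)/4-C$ and (13) implies $D'^2-M'^2>D^2-M^2$. The two vectors then span the row space, so $I_{11}=0$. Letting $\chi\to0$, we find for the solutions of (8a) and all small $\epsilon$ that

$$\int_0^\pi Y_aY_c\,\frac{\epsilon\cos\theta}{1+\epsilon\cos\theta}\,d\theta=0.\tag{B2}$$

We now evaluate the term of order $\epsilon^p$ in (B2). At $\epsilon=0$, the frequencies $M/2$ and $M'/2$ are positive and differ by $p$. Each power of $\epsilon$ changes a frequency by at most one. To order $\epsilon^p$, only terms in which every step closes the gap contribute.

These terms are obtained by replacing $\epsilon\cos\theta$ with $t=\epsilon e^{\pm i\theta}/2$. Equation (8a) then becomes $(t\partial_t)^2Y=CW(t;\xi,\zeta)Y$, with $g=1$ and the values (9). This is a hypergeometric equation, and the relevant solutions are

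$$t^{M/2}(1+t)^{-\sigma}\,{}_2F_1(-n,-n-D;M+1;-t),$$

$$t^{-M'/2}(1+t)^{\sigma+1}\,{}_2F_1(n'+1,n'+D'+1;1-M';-t).$$

Here $n=\sigma-(M+D)/2$ and $n'=n-p-q\ge0$. The second series is needed only to orders below $M'$, where it is well defined.

The coefficient of $\epsilon^p$ in (B2) is thus a nonzero multiple of the coefficient of $t^{p-1}$ in the product of the two ${}_2F_1$ series. After factoring out the nonzero $t^{p-1}$ coefficient of the second series, this is

$${}_4F_3\!\left(\begin{matrix}1-p,\;-n,\;-n-D,\;M+p+1\\M+1,\;1-n+q,\;1-n-D-q\end{matrix};1\right).$$

The series terminates and is balanced: the lower parameters sum to one more than the upper ones. Whipple's transformation [14, Eq. (16.4.14)] turns it into

$$\frac{(1+q)_{p-1}(1-D-q)_{p-1}}{(1-n+q)_{p-1}(1-n-D-q)_{p-1}}\;{}_4F_3\!\left(\begin{matrix}1-p,\;-n,\;n+M+D+1,\;-p\\M+1,\;1-p-q,\;D+q-p+1\end{matrix};1\right).$$

Since $q\ge p$ and $n\ge p+q$, the prefactor is finite and nonzero. In the term of index $j\le p-1$, four Pochhammer symbols have sign $(-1)^j$ and the others are positive. Every term is therefore positive. This contradicts (B2) and proves the claim used in Sec. III D.
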